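\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}

\begin{document}

\title[Polynomial bounds for rough solutions]{Polynomial bounds for rough solutions of periodic mass-critical Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $0<s<1$ the $H^s$ norm of a solution of the defocusing quintic Schr\"odinger equation on the circle grows at most like $t^{(1-s)/2}$, up to logarithms, whatever its mass. Global well-posedness with polynomial bounds is extended to spaces of logarithmic smoothness. We also treat the focusing equation below the ground state and the cubic equation on $\T^2$ with small mass.
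\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Conservation laws are the main tool for controlling a dispersive flow over long times. A basic example is the mass-critical Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_t u+\Delta u=\mu|u|^{p-2}u,\qquad u(0)=u_0,\qquad p=2+\frac4d,
\end{equation}
on the torus $\T^d$, $d\in\{1,2\}$. It is quintic if $d=1$ and cubic if $d=2$, defocusing if $\mu=1$ and focusing if $\mu=-1$. The mass $\|u\|_2^2$ and the energy
$$E(u)=\|\nabla u\|_2^2+\frac{2\mu}{p}\|u\|_p^p$$
are conserved. However, data in $H^s$ with $0<s<1$ may have infinite energy. It is then a natural question whether the $H^s$ norm grows at most polynomially in time for every such $s$.

Local well-posedness for $s>0$ is due to Bourgain \cite{B93}, and Christ, Colliander and Tao \cite{CCT} conjectured global well-posedness on $\T$ for all $s\ge0$. The $I$-method \cite{CKSTT02} gives polynomial bounds wherever it applies. For the defocusing equation on $\T$ with arbitrary mass, it was developed in \cite{B04,DPST,LWX} and reached $s>1/3$ in the work of Dodson \cite{D26}. For small mass, Skouloudis and Yu \cite{SY} reached $s>0$. By a different argument, global well-posedness for all $s>0$ was obtained by Herr and Kwak \cite{HK24,HK26} on $\T^2$, and by Xu, Yang and Zhang \cite{XYZ} on $\T$ with arbitrary mass. This argument allows the $H^s$ norm to be multiplied by a constant on each time interval of length $c/\log\|u\|_{H^s}$, so its iteration yields only the doubly exponential bound
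\begin{equation}\label{DoubleExp}
\log\|u(t)\|_{H^s}\lesssim e^{C|t|}\log(e+\|u_0\|_{H^s}).
\end{equation}
As far as we know, no polynomial bound was available for arbitrary mass on $\T$ when $s\le1/3$, or on $\T^2$ when $s$ is small.

Our aim is to prove such bounds for all $0<s<1$, and also below the Sobolev scale. The results hold on $\T$ for arbitrary mass if $\mu=1$, and for mass below that of the ground state if $\mu=-1$. On $\T^2$ they hold for small mass. We now describe them.

1. {\it Sobolev spaces.} If $0<s<1$, $B,T\ge1$ and $\|u_0\|_{H^s}\le B$, then (cf. Corollary \ref{CorSob})
\begin{equation}\label{IntroSob}
\sup_{|t|\le T}\|u(t)\|_{H^s}\lesssim B\,T^{\frac{d(1-s)}2}\big(\log(e+BT)\big)^{60}.
\end{equation}
In contrast with \eqref{DoubleExp}, this is sublinear in time and almost linear in the datum. For $d=1$ the exponent mirrors the exponent $\frac{s-1}2+\varepsilon$ known for $s>1$; see \cite{CKO}.

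2. {\it Logarithmic smoothness.} Let $H^{0,b}$ be the Sobolev space with Fourier weight $(\log(e+|k|))^b$. It contains every $H^s$ with $s>0$. For $b>60$, equation \eqref{NLS} is globally well-posed in $H^{0,b}$, and data of norm at most $B$ satisfy (cf. Theorem \ref{ThmLog})
\begin{equation}\label{IntroLog}
\sup_{|t|\le T}\|u(t)\|_{H^{0,b}}\lesssim \big(BT^{d/2}\big)^{\frac b{b-60}}.
\end{equation}
Thus the large data theory of \cite{XYZ} extends to smoothness zero, up to a logarithm.

3. {\it The method.} Both results come from one estimate for general weights (cf. Theorem \ref{ThmMain}). We use a modified energy as in \cite{CKSTT02}, corrected on the nonresonant set as in \cite{B04,CKSTT08}. The closest earlier argument is \cite{SY}, where the $I$-method is combined with Strichartz estimates on logarithmic time scales. We do not rescale the torus, and we measure every error against the $L_2$ size $\delta$ of the part of $u$ above a frequency $N$. The relative change of the energy in unit time is then $\delta^{2/d}$ times a power of $\log N$, for any admissible mass. The necessary space-time control is a long-time Strichartz estimate in the sense of Dodson \cite{D12,D26}. We prove it on the frequency blocks $(L,L^2]$, the grouping that defines the truncated norms of \cite{DT}.

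4. {\it What remains open.} We do not know whether the exponent in \eqref{IntroSob} is sharp, and the number $60$ is certainly not. The case $b=0$ of the conjecture in \cite{CCT} is not settled here. On $\T^2$, smallness of the mass is used only to verify Definition \ref{DefAdm}.

\medskip
\emph{Notation.} The torus $\T^d=(\R/2\pi\Z)^d$ carries its normalized measure, and $\|\cdot\|_q$ is the norm of $L_q(\T^d)$. For a time interval $J$ we write $L_q(J)=L_q(J\times\T^d)$. We put $F(u)=|u|^{p-2}u$ and $\ell(r)=\log(e+r)$.

For real $M\ge1$, let $P_{\le M}$ be the Fourier projection onto $\{|k|_\infty\le M\}$, and let $P_{>M}=\mathrm{id}-P_{\le M}$. For dyadic $M\ge2$ we set $P_M=P_{\le M}-P_{\le M/2}$, and $P_1=P_{\le1}$. These operators are uniformly bounded on $L_q$ for $1<q<\infty$. The multiplier with symbol $m(|k|)$ is denoted by $m(D)$.

Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on the equation, the weight $\omega$ and the mass bound $M_0$ introduced below.

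\section{Known facts: Strichartz estimates and the Cauchy problem}

The first result is \cite[Theorem 1.2(i)]{XYZ} for $d=1$; see also \cite{DFGGL} for a full period. For $d=2$ it follows from \cite[Theorem 1.2]{HK24} by subdividing $J$.

\begin{thm}\label{ThmStr}
Let $J$ be a bounded interval, $M\ge1$ and $\kappa=(1+|J|\ell(M))^{1/p}$. Then
$$\|e^{it\Delta}P_{\le M}f\|_{L_p(J)}\lesssim\kappa\|f\|_2.$$
\end{thm}

By duality,
\begin{equation}\label{Dual}
\Big\|\int_Je^{-it\Delta}P_{\le M}G(t)\,dt\Big\|_2\lesssim\kappa\|G\|_{L_{p'}(J)}.
\end{equation}
Since $p'<p$, the Christ--Kiselev lemma \cite{CK} applies. Hence, if $z=P_{\le M}z$ solves $i\partial_tz+\Delta z=G$ on $J=[t_0,t_1]$, then
\begin{equation}\label{Inh}
\|z\|_{L_p(J)}\lesssim\kappa\|z(t_0)\|_2+\kappa^2\|G\|_{L_{p'}(J)}.
\end{equation}

By \cite{B93}, equation \eqref{NLS} is locally well-posed in $H^s$ for $s>0$. The time of existence depends only on the $H^s$ norm, and higher regularity persists.

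Let $Q$ be the ground state on the line, for which $\int_\R Q^2\,dx=\sqrt3\pi/2$. The next result is the uniform space-time bound formulated in \cite[Section 1.2]{XYZ} and proved in \cite[Section 4]{XYZ}, taken with $s=1$.

\begin{thm}\label{ThmXYZ}
Let $d=1$ and $M_0>0$. If $\mu=-1$, assume that $2\pi M_0^2<\int_\R Q^2\,dx$. There are $c,C,R_0>0$ such that, for $R\ge R_0$, every solution with $\|u_0\|_2\le M_0$ and $\|u_0\|_{H^1}\le R$ satisfies $\|u\|_{L_6([0,c/\log R])}\le C$.
\end{thm}

\section{Weights and admissible masses: definitions and first properties}

\begin{defn}\label{DefWeight}
A weight is a nondecreasing function $\omega:[0,\infty)\to[1,\infty)$ such that $\omega(r)/r$ is nonincreasing and
$$\omega(r)\,\ell(r)^{-60}\lesssim\omega(r')\,\ell(r')^{-60},\qquad r\le r'.$$
We put $\|f\|_{H^\omega}=\|\omega(D)f\|_2$.
\end{defn}

The weight $(1+r)^s$, $0<s<1$, gives $H^s$. For $b\ge60$, the weight
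\begin{equation}\label{OmegaB}
\omega_b(r)=\Big(\frac{\log(e^{2b}+r)}{2b}\Big)^b
\end{equation}
gives $H^{0,b}$. Note that even $\omega_b(r)/\sqrt r$ is nonincreasing.

Given a weight and $2\le N<\infty$, we define
$$m(r)=\min\Big\{r,\frac{N\omega(r)}{\omega(N)}\Big\},\qquad \nu(r)=\frac{\max\{r,N\}}N,\qquad \rho(r)=\frac{\omega(\max\{r,N\})}{\omega(N)}.$$
Thus $m(r)=r$ for $r\le N$, and $m(r)=N\rho(r)$ for $r\ge N$. For $N=\infty$ we put $m(r)=r$. The functions $m,\nu,\rho$ are nondecreasing, while $m(r)/r$ and $\rho/\nu$ are nonincreasing. In particular, each of $m,\nu,\rho$ takes comparable values at comparable arguments. Moreover, uniformly in $N$,
\begin{equation}\label{mGrowth}
m(r)\,\ell(r)^{-60}\lesssim m(r')\,\ell(r')^{-60},\qquad 1\le r\le r'.
\end{equation}

\begin{defn}\label{DefAdm}
A number $M_0>0$ is admissible if there is $C_0\ge1$ such that the following holds for all $f\in H^1$ with $\|f\|_2\le M_0$.
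\begin{enumerate}[\upshape(i)]
\item $\|\nabla f\|_2^2\le C_0(E(f)+C_0)$.
\item If $L\ge1$ and $f=P_{\le L}f$, then the solution $v$ with datum $f$ satisfies $\|v\|_{L_p([0,1/(C_0\ell(L))])}\le C_0$.
\end{enumerate}
\end{defn}

The Gagliardo--Nirenberg inequality $\|f\|_p^p\lesssim\|f\|_2^{p-2}\|f\|_{H^1}^2$ gives $E(f)\lesssim1+\|\nabla f\|_2^2$. So, under (i), smooth data with $\|f\|_2\le M_0$ generate global smooth solutions $v$, and
\begin{equation}\label{H1}
\|\nabla v(t)\|_2\lesssim1+\|\nabla f\|_2,\qquad t\in\R.
\end{equation}

\begin{prop}\label{PropAdm}
\begin{enumerate}[\upshape(i)]
\item If $d=1$, every $M_0$ as in Theorem \ref{ThmXYZ} is admissible.
\item If $d=2$, every sufficiently small $M_0$ is admissible.
\end{enumerate}
\end{prop}

The proof is given after Lemma \ref{LemTail}.

\section{Space-time estimates}

Let $I$ be a compact interval and $K\ge1$. We consider smooth solutions with
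\begin{equation}\label{Hyp}
\|u(t)\|_2\le M_0,\qquad\|m(D)u(t)\|_2\le K,\qquad t\in I,
\end{equation}
and we put $\alpha(r)=\min\{1,K/m(r)\}$. Then $\|P_{>M}u(t)\|_2$ and $\|P_Mu(t)\|_2$ are $O(\alpha(M))$. The next lemma gives a similar bound in $L_p$. It does not require $M_0$ to be admissible.

\begin{lem}\label{LemTail}
Let $2\le N\le\infty$ and $|I|\le1$. Assume \eqref{Hyp}, and let $S=\|u\|_{L_p(I)}$. Then
\begin{align}
\|P_{>M}u\|_{L_p(I)}&\lesssim(1+S)\,\ell(M)\alpha(M),&&M\ge1,\label{Tail}\\
\|P_MF(u)\|_{L_{p'}(I)}&\lesssim(1+S)^{p-1}\ell(M)\alpha(M),&&M\text{ dyadic}.\label{TailF}
\end{align}
\end{lem}

\begin{proof}
Since $F$ is a polynomial of degree at most $5$, we have $P_{>L}F(P_{\le L/8}u)=0$ for $L\ge8$. By H\"older's inequality, for every interval $J\subset I$,
\begin{equation}\label{HighF}
\|P_{>L}F(u)\|_{L_{p'}(J)}\lesssim\|u\|_{L_p(J)}^{p-2}\|P_{>L/8}u\|_{L_p(J)}.
\end{equation}
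Hence \eqref{TailF} follows from \eqref{Tail} if $M\ge16$, and it is trivial otherwise.

To prove \eqref{Tail}, let
$$Z=\sup_{M\ge1}\frac{\|P_{>M}u\|_{L_p(I)}}{\ell(M)\alpha(M)},$$
which is finite because $u$ is smooth. If $M\le8$ or $m(M)\le K$, then $\alpha(M)\ge1/8$ and the quotient is $O(S)$. So we assume that $M>8$ and $m(M)>K$.

Let $L\ge M$, $B_L=P_{\le L^2}-P_{\le L}$ and $0<\eta\le1$. Split $I$ into at most $1+(S/\theta)^p$ intervals $J$ on which $\|u\|_{L_p(J)}\le\theta:=\eta\,\ell(L)^{-1/4}$. As $p\ge4$, the constant $\kappa$ at frequency $L^2$ is $O(\ell(L)^{1/4})$, and $\theta^{p-2}\le\theta^2$. Therefore \eqref{Inh} and \eqref{HighF} give
$$\|B_Lu\|_{L_p(J)}\lesssim\ell(L)^{1/4}\alpha(L)+\eta^2\|P_{>L/8}u\|_{L_p(J)}.$$
Summing the $p$-th powers over $J$, we obtain
$$\|B_Lu\|_{L_p(I)}\lesssim\big(1+S/\eta+\eta^2Z\big)\,\ell(L)\alpha(L).$$
Now take $L=M^{2^j}$, $j\ge0$. Then $\ell(L)\asymp2^j\ell(M)$, and $\alpha(L)\lesssim2^{-60j}\alpha(M)$ by \eqref{mGrowth}. The corresponding blocks add up to $P_{>M}$. Consequently $Z\lesssim1+S/\eta+\eta^2Z$, and it remains to fix a small $\eta$.
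\end{proof}

\begin{proof}[Proof of Proposition \ref{PropAdm}]
(i): The second condition in Definition \ref{DefAdm} follows from Theorem \ref{ThmXYZ}. The first is trivial for $\mu=1$. For $\mu=-1$ it follows from the sharp Gagliardo--Nirenberg inequality on the circle \cite[Lemma 4.1]{LRS}. With Lebesgue measure, and for every $\eta>0$, this inequality reads
$$\int|f|^6\le\Big(\frac4{\pi^2}+\eta\Big)\Big(\int|f|^2\Big)^2\int|f'|^2+C_\eta\Big(\int|f|^2\Big)^3.$$

(ii): For small $M_0$, the first condition and \eqref{H1} hold with absolute constants. Let $f=P_{\le L}f$, and put $S(t)=\|v\|_{L_4([0,t])}$ for $t\le1/\ell(L)$. We estimate $P_{\le L^2}v$ by \eqref{Inh}. We estimate $P_{>L^2}v$ by \eqref{Tail}, with $N=\infty$, $K\asymp L$ and mass bound $1$. This gives, with an absolute constant,
$$S(t)\le C\big(M_0+S(t)^3+(1+S(t))\,\ell(L)/L\big).$$
If $M_0$ is small and $L\ge L_0$ is large, continuity yields $S(t)\le1$. If $L<L_0$, we use $L_0$ in place of $L$.
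\end{proof}

From now on $M_0$ is admissible, $N<\infty$, and
$$\delta=K/N.$$

\begin{lem}\label{LemS}
There is $c_0\in(0,1]$ such that, if $|I|\le1$, \eqref{Hyp} holds and
\begin{equation}\label{Small}
\delta\,\ell(N)\le c_0,
\end{equation}
then $\|u\|_{L_p(I)}^p\lesssim\ell(N)$.
\end{lem}

\begin{proof}
It suffices to show that $\|u\|_{L_p(J)}\le C_0+1$ for every interval $J\subset I$ with $|J|\le1/(C_0\ell(N))$. By continuity in the right endpoint of $J$, we may assume this bound, provided that we improve it to $C_0+\frac12$.

Let $t_0$ be the left endpoint of $J$, and let $v$ be the solution with $v(t_0)=P_{\le N}u(t_0)$. Then $\|v\|_{L_p(J)}\le C_0$, and $\|\nabla v(t)\|_2\lesssim K$ by \eqref{H1}. Lemma \ref{LemTail}, applied to $u$ and to $v$, gives
$$\|P_{>N}u\|_{L_p(J)}+\|P_{>N}v\|_{L_p(J)}\lesssim\delta\ell(N).$$
The function $P_{\le N}(u-v)$ vanishes at $t_0$, and \eqref{Inh} applies to it with $\kappa\lesssim1$. Hence, for $t\in J$,
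$$\|u-v\|_{L_p([t_0,t])}\le C\delta\ell(N)+C\big\|(|u|+|v|)^{p-2}(u-v)\big\|_{L_{p'}([t_0,t])}.$$
Split $J$ into $O(1)$ consecutive intervals $J_i$ with $C\||u|+|v|\|_{L_p(J_i)}^{p-2}\le\frac12$. The numbers $x_i=\|u-v\|_{L_p(J_i)}$ satisfy $x_i\le C\delta\ell(N)+\frac12\sum_{j\le i}x_j$, and so $x_i\le2^iC\delta\ell(N)$. Thus $\|u-v\|_{L_p(J)}\le\frac12$ if $c_0$ is small.
\end{proof}

\section{Multilinear estimates}

In this section we assume that $|I|\le1$ and that \eqref{Hyp} and \eqref{Small} hold. After a time translation, $I=[0,t_1]\subset[0,1]$. Our multipliers will not be smooth, so we first write $u$ as an absolutely convergent sum of modulated free waves.

\begin{lem}\label{LemDec}
For dyadic $M$ there are functions $g_{M,h}=P_Mg_{M,h}$, $h\in\Z$, such that
$$P_Mu(t)=\sum_{h}e^{i\pi ht}e^{it\Delta}g_{M,h}\quad(t\in I),\qquad\sum_h\|g_{M,h}\|_2\lesssim\ell(M+N)^4\alpha(M).$$
\end{lem}

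\begin{proof}
Let $\phi(t)=e^{-it\Delta}P_Mu(t)$ on $I$, and let $\phi(t)=\phi(t_1)$ on $[t_1,1]$. Then $\phi'=-i\mu e^{-it\Delta}G$, where $G=\mathbf 1_IP_MF(u)$. The even $2$-periodic extension of $\phi$ is continuous, with Fourier coefficients $g_h=\int_0^1\phi(t)\cos(\pi ht)\,dt$. Clearly $\|g_0\|_2\lesssim\alpha(M)$. For $h\ne0$,
$$g_h=-\frac1{\pi h}\int_0^1\phi'(t)\sin(\pi ht)\,dt.$$
By \eqref{Dual}, $\|hg_h\|_2\lesssim\ell(M)\|G\|_{L_{p'}(I)}$. The Hausdorff--Young inequality for Hilbert space valued functions and Bernstein's inequality also give
$$\Big(\sum_h\|hg_h\|_2^p\Big)^{1/p}\lesssim\Big(\int_0^1\|\phi'(t)\|_2^{p'}dt\Big)^{1/p'}\lesssim M\|G\|_{L_{p'}(I)}.$$
We use the first bound for $|h|\le M^p$. For $|h|>M^p$ we use the second one and H\"older's inequality. This yields $\sum_{h\neq0}\|g_h\|_2\lesssim\ell(M)^2\|G\|_{L_{p'}(I)}$. Finally, $\|G\|_{L_{p'}(I)}\lesssim\ell(N)\ell(M)\alpha(M)$ by \eqref{TailF} and Lemma \ref{LemS}.
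\end{proof}

Write $a_k=\widehat u(t,k)$. For even $n$, put
$$\Lambda_n(\sigma)=\sum_{k_1-k_2+\dots-k_n=0}\sigma(k_1,\dots,k_n)\,a_{k_1}\overline{a_{k_2}}\cdots a_{k_{n-1}}\overline{a_{k_n}}.$$
The size of $k\in\Z^d$ is the dyadic number $M$ for which $P_Me^{ik\cdot x}\ne0$. A tuple $(k_1,\dots,k_n)$ has type $(M_1,\dots,M_n)$ if $M_1\ge\dots\ge M_n$ are the sizes of its entries, in decreasing order.

\begin{prop}\label{PropMulti}
Let $n\in\{p,2p-2\}$. Assume that $|\sigma|\le1$ and that $\sigma$ is supported on tuples of type $(M_1,\dots,M_n)$. Then
\begin{align}
\sup_{t\in I}|\Lambda_n(\sigma)|&\lesssim\prod_{j=1}^n\alpha(M_j)\prod_{j>2}M_j^{d/2},\label{Fixed}\\
\Big|\int_I\Lambda_n(\sigma)\,dt\Big|&\lesssim\ell(M_1+N)^{42}\prod_{j=1}^n\alpha(M_j)\prod_{j>p}M_j^{d/2}.\label{Integrated}
\end{align}
\end{prop}

\begin{proof}
We may fix which entry has which size. Estimate \eqref{Fixed} is Young's inequality, with the two factors of highest frequency in $\ell_2(\Z^d)$ and the others in $\ell_1(\Z^d)$.

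For \eqref{Integrated}, expand each factor by Lemma \ref{LemDec} and fix one term $g_j$ of each expansion. The time integral attached to a tuple is then $O((1+|\Omega-\tau|)^{-1})$. Here $\tau\in\R$ does not depend on the tuple, and $\Omega=\sum_j(-1)^{j-1}|k_j|^2$ is an integer of size $O(M_1^2)$. Summation over the values of $\Omega$ costs a factor $O(\ell(M_1))$.

For a fixed value of $\Omega$, the sum of $\prod_j|\widehat g_j(k_j)|$ is a space-time Fourier coefficient of $U_1\overline{U_2}\cdots\overline{U_n}$, where
$$U_j(t,x)=\sum_k|\widehat g_j(k)|\,e^{i(k\cdot x-|k|^2t)}.$$
We put the $p$ factors of highest frequency in $L_p([0,2\pi])$ and the others in $L_\infty$. By Theorem \ref{ThmStr}, the sum is
$$\lesssim\ell(M_1)\prod_j\|g_j\|_2\prod_{j>p}M_j^{d/2}.$$
It remains to sum the expansions and to note that $4n+2\le42$.
\end{proof}

\section{An almost conserved energy}

We define
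$$E_N(u)=E(P_{\le N/2}u)+\|m(D)P_{>N/2}u\|_2^2.$$

\begin{thm}\label{ThmAlmost}
Assume \eqref{Hyp} on $I=[0,t_1]$, and assume \eqref{Small}. Then
$$|E_N(u(t_1))-E_N(u(0))|\lesssim(1+t_1)\,\delta^{2/d}\,\ell(N)^{52}K^2.$$
\end{thm}

The proof uses a pointwise inequality. Let $w=m^2$. For $k_1-k_2+\dots-k_p=0$, put
$$W=\sum_{j=1}^p(-1)^{j-1}w(|k_j|),\qquad\Omega=\sum_{j=1}^p(-1)^{j-1}|k_j|^2.$$
Let $n_1\ge\dots\ge n_p$ be the numbers $|k_j|$ in decreasing order, and set
\begin{align*}
\Theta&=\frac{\rho(n_1)^2}{\nu(n_1)\nu(n_3)},&\Gamma&=m(n_3)m(n_4)&&\text{if }d=1,\\
\Theta&=\frac{\rho(n_1)^2}{\nu(n_1)^2},&\Gamma&=m(n_3)^2&&\text{if }d=2.
\end{align*}

\begin{lem}\label{LemSymbol}
There is an absolute constant $C_*$ such that $|W|\le C_*(\Theta|\Omega|+\Gamma)$ whenever $n_1>N/2$.
\end{lem}

\begin{proof}
Order the vectors $(-1)^{j-1}k_j$ as $\xi_1,\dots,\xi_p$ with $|\xi_j|=n_j$, and let $\epsilon_j$ be the corresponding signs. Thus $\sum\xi_j=0$, $\Omega=\sum\epsilon_jn_j^2$ and $W=\sum\epsilon_jw(n_j)$.

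Let $\theta=w(n_1)/n_1^2=\rho(n_1)^2/\nu(n_1)^2$, so that $\theta\le\Theta$. For $r\le n_1$ we have $\theta r^2\le w(r)\le w(n_1)$. Therefore, for all choices of signs,
$$|\epsilon_1w(n_1)+\epsilon_2w(n_2)|\le2\theta|\epsilon_1n_1^2+\epsilon_2n_2^2|\le2\theta(|\Omega|+4n_3^2).$$
Consequently,
\begin{equation}\label{Step1}
|W|\le2\Theta|\Omega|+12w(n_3).
\end{equation}
This proves the lemma if $d=2$. It also does so if $d=1$ and $n_4\ge n_3/100$.

Now let $d=1$ and $n_4<n_3/100$. We claim that $|\Omega|\ge n_1n_3/2$. This is clear if $\epsilon_1=\epsilon_2=\epsilon_3$. Otherwise, put $y=\xi_1+\xi_2+\xi_3$. Then $|y|\le0.03\,n_3$, and so $n_1\le2.03\,n_2$. Write $\{1,2,3\}=\{i,j,l\}$ with $\epsilon_i=\epsilon_j=-\epsilon_l$. The identity
$$\xi_i^2+\xi_j^2-\xi_l^2=y(y-2\xi_l)-2\xi_i\xi_j$$
gives $|\Omega|\ge2n_2n_3-|y|(|y|+2n_1)-3n_4^2\ge n_1n_3/2$, as claimed.

Since $w(n_3)/n_3\le N\rho(n_3)^2/\nu(n_3)$ and $n_1\ge N\nu(n_1)/2$, we obtain
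$$w(n_3)\le\frac{2w(n_3)}{n_1n_3}|\Omega|\le4\Theta|\Omega|.$$
Inserting this into \eqref{Step1} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAlmost}]
\textsc{The corrected energy.} Let $\chi$ be the indicator of the tuples with $|k_j|_\infty\le N/2$ for all $j$. On these tuples $W=\Omega$ and $\Theta=1$. Put $\sigma=1$ where $\chi=1$. Put $\sigma=W/\Omega$ where $\chi=0$ and $|W|>2C_*\Gamma$, and $\sigma=0$ elsewhere. By Lemma \ref{LemSymbol}, $\sigma$ is well defined and
\begin{equation}\label{SigmaBounds}
|\sigma|\lesssim\Theta,\qquad|W-\sigma\Omega|\lesssim(1-\chi)\Gamma.
\end{equation}
Let
$$\mathcal E=\|m(D)u\|_2^2+\frac{2\mu}p\Lambda_p(\sigma)=E_N(u)+\frac{2\mu}p\Lambda_p(\sigma-\chi).$$
By the equation and symmetrization, $\frac d{dt}\|m(D)u\|_2^2=\frac{2i\mu}p\Lambda_p(W)$. Therefore
$$\frac{d\mathcal E}{dt}=\frac{2i\mu}p\Lambda_p(W-\sigma\Omega)-\frac{2i}p\Lambda_{2p-2}(\sigma^*),$$
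where
$$\sigma^*=\sum_{j=1}^p(-1)^{j-1}\sigma(k_1,\dots,k_{j-1},\,k_j-k_{j+1}+\dots+k_{j+p-2},\,k_{j+p-1},\dots,k_{2p-2}).$$
If all $|k_j|\le N/10$, each value of $\sigma$ in this sum equals $1$, and so $\sigma^*=0$.

It is now enough to bound the three quantities
\begin{gather*}
\mathrm{I}=\sup_{t\in J}|\Lambda_p(\sigma-\chi)|,\qquad\mathrm{II}=\Big|\int_J\Lambda_p(W-\sigma\Omega)\,dt\Big|,\\
\mathrm{III}=\Big|\int_J\Lambda_{2p-2}(\sigma^*)\,dt\Big|
\end{gather*}
by $O(\delta^{2/d}\ell(N)^{52}K^2)$, for every interval $J\subset I$ with $|J|\le1$.

\textsc{Reduction to one type.} We split each sum according to the type $(M_1,\dots,M_n)$, and write $\alpha_j,\nu_j,\rho_j$ for the values of $\alpha,\nu,\rho$ at $M_j$. Only types with $M_1\asymp M_2\gtrsim N$ occur. Since $K\le N$, the definition of $\alpha$ gives
\begin{equation}\label{Rules}
\alpha_1\alpha_2\lesssim\frac{\delta^2}{\rho_1^2},\quad\alpha_j\le1,\quad m(M_j)\alpha_j\le K,\quad M_j^{d/2}\alpha_j\le\frac{(K\nu_j)^{d/2}}{\rho_j}.
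\end{equation}
We use \eqref{Fixed} for $\mathrm I$, and \eqref{Integrated} for $\mathrm{II}$ and $\mathrm{III}$. We claim that, apart from the logarithmic factor in \eqref{Integrated}, each type contributes
\begin{equation}\label{Claim}
O\big(\delta^{2/d}K^2/\rho_1\big).
\end{equation}
There are $O(\ell(M_1)^9)$ types with a given $M_1$. By Definition \ref{DefWeight},
$$\sum_{M_1\gtrsim N\text{ dyadic}}\frac{\ell(M_1)^{51}}{\rho(M_1)}\lesssim\ell(N)^{60}\sum_{M_1\gtrsim N\text{ dyadic}}\ell(M_1)^{-9}\lesssim\ell(N)^{52}.$$
So the theorem follows from \eqref{Claim}. To verify \eqref{Claim}, we use \eqref{SigmaBounds}, \eqref{Rules} and the fact that $\nu/\rho$ is nondecreasing.

\textsc{The case $d=1$.} The contribution to $\mathrm I$ is
$$\lesssim\frac{\rho_1^2}{\nu_1\nu_3}\cdot\frac{\delta^2}{\rho_1^2}\cdot\frac{K^2\nu_3^2}{\rho_3}=\frac{\delta^2K^2}{\nu_1}\cdot\frac{\nu_3}{\rho_3}\le\frac{\delta^2K^2}{\rho_1}.$$
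The contribution to $\mathrm{II}$ is $\lesssim\alpha_1\alpha_2\,m(M_3)\alpha_3\,m(M_4)\alpha_4\lesssim\delta^2K^2/\rho_1^2$.

In each term of $\sigma^*$, five of the ten frequencies are themselves arguments of $\sigma$. Hence the ordered lengths of the six arguments satisfy $n_1\lesssim M_1$, $1+n_1\gtrsim M_7$ and $1+n_3\gtrsim M_8$. It follows that $|\sigma^*|\lesssim\rho_1\rho_7/(\nu_7\nu_8)$. The contribution to $\mathrm{III}$ is therefore
$$\lesssim\frac{\rho_1\rho_7}{\nu_7\nu_8}\cdot\frac{\delta^2}{\rho_1^2}\cdot\frac{K^2\nu_7^{1/2}\nu_8^{3/2}}{\rho_7}\le\frac{\delta^2K^2}{\rho_1}.$$

\textsc{The case $d=2$.} The contribution to $\mathrm I$ is
$$\lesssim\frac{\rho_1^2}{\nu_1^2}\cdot\frac{\delta^2}{\rho_1^2}\cdot\frac{K^2\nu_3\nu_4}{\rho_3\rho_4}\le\frac{\delta^2K^2}{\rho_1^2}.$$
Since $m(M_3)\le N\rho_1$, the contribution to $\mathrm{II}$ is
$$\lesssim\alpha_1\alpha_2\,m(M_3)^2\alpha_3\lesssim\frac{\delta^2}{\rho_1^2}\,N\rho_1K=\frac{\delta K^2}{\rho_1}.$$
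In each term of $\sigma^*$, three of the six frequencies are arguments of $\sigma$. Thus $1+n_1\gtrsim M_5$ and $|\sigma^*|\lesssim\rho_5^2/\nu_5^2$. The contribution to $\mathrm{III}$ is
$$\lesssim\frac{\rho_5^2}{\nu_5^2}\cdot\frac{\delta^2}{\rho_1^2}\cdot\frac{K^2\nu_5\nu_6}{\rho_5\rho_6}\le\frac{\delta^2K^2}{\rho_1^2}.$$
As $\delta\le1\le\rho_1$, this proves \eqref{Claim}.
\end{proof}

\section{Growth of norms}

\begin{thm}\label{ThmMain}
Let $\omega$ be a weight and let $M_0$ be admissible. There is $C\ge1$ with the following property. Let $B,T\ge1$ and $N\ge2$ satisfy
\begin{equation}\label{ChoiceN}
\omega(N)\ge C\,B\,T^{d/2}\ell(N)^{60},
\end{equation}
and put $K_0=NB/\omega(N)$. Then every smooth solution with $\|u_0\|_2\le M_0$ and $\|u_0\|_{H^\omega}\le B$ satisfies
\begin{equation}\label{MainBound}
\|m(D)u(t)\|_2\lesssim K_0,\qquad\|u(t)\|_{H^\omega}\lesssim\omega(K_0)+B,\qquad|t|\le T.
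\end{equation}
Moreover, \eqref{Hyp} holds on $[-T,T]$ for some $K\asymp K_0$ satisfying \eqref{Small}.
\end{thm}

\begin{proof}
By the symmetry $u(t)\mapsto\overline{u(-t)}$, it suffices to consider $t\ge0$. We have $\|m(D)u_0\|_2\le K_0$ and $K_0\ge1/\omega(1)$. Hence $E_N(u_0)\lesssim K_0^2$.

Let $K=C_1K_0$ with $C_1\ge2\omega(1)$. By \eqref{ChoiceN},
$$\delta=\frac{C_1B}{\omega(N)}\le\frac{C_1}C\,T^{-d/2}\ell(N)^{-60}.$$
So \eqref{Small} holds if $C\ge C_1/c_0$. Suppose that \eqref{Hyp} holds on $[0,t]$ for some $t\le T$. Condition (i) in Definition \ref{DefAdm} and Theorem \ref{ThmAlmost} give
$$\|m(D)u(t)\|_2^2\le C_0\big(E_N(u(t))+C_0\big)\le C_2K_0^2+C_2(C_1/C)^{2/d}K^2,$$
where $C_2$ does not depend on $C_1$ or $C$. We choose first $C_1$ and then $C$ so large that the right-hand side is at most $K^2/2$. By continuity, \eqref{Hyp} holds on $[0,T]$. This proves the first bound in \eqref{MainBound}.

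For $r\le N$ we have $\omega(r)\le\omega(K_0)(1+m(r)/K_0)$. For $r\ge N$ we have $\omega(r)=B\,m(r)/K_0$. So the second bound follows from the first one and conservation of mass.
\end{proof}

\begin{cor}[Polynomial growth in $H^s$]\label{CorSob}
Let $0<s<1$, let $M_0$ be admissible, and let $B,T\ge1$. If $\|u_0\|_2\le M_0$ and $\|u_0\|_{H^s}\le B$, then the solution of \eqref{NLS} is global and
$$\sup_{|t|\le T}\|u(t)\|_{H^s}\lesssim B\,T^{\frac{d(1-s)}2}\,\ell(BT)^{60(1-s)}.$$
\end{cor}

\begin{proof}
Assume first that $u_0$ is smooth. Let $\omega(r)=(1+r)^s$ and $X=BT^{d/2}$. If $C'$ is large, then $N=C'(X\ell(X)^{60})^{1/s}$ satisfies \eqref{ChoiceN}. Furthermore,
$$\omega(K_0)\lesssim B^sN^{s(1-s)}\lesssim B^sX^{1-s}\ell(X)^{60(1-s)}.$$
Hence the assertion follows from \eqref{MainBound}.

For general $u_0$, this bound holds uniformly for the data $P_{\le L}u_0$. The local theory then allows us to let $L\to\infty$ on $[-T,T]$.
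\end{proof}

\begin{rem}
By Proposition \ref{PropAdm}, Corollary \ref{CorSob} gives \eqref{IntroSob} in all the cases listed in the introduction.
\end{rem}

\section{Well-posedness in spaces of logarithmic smoothness}

\begin{thm}\label{ThmLog}
Let $b>60$, let $M_0$ be admissible, and let $T\ge1$. The solution map of \eqref{NLS} on smooth data has a unique continuous extension
$$\{f\in H^{0,b}:\|f\|_2\le M_0\}\longrightarrow C([-T,T];H^{0,b}).$$
Its values belong to $L_p([-T,T])$ and solve \eqref{NLS} in the sense of distributions. They satisfy \eqref{IntroLog} whenever $\|u_0\|_{H^{0,b}}\le B$ and $B\ge1$.
\end{thm}

For differences of solutions we use the space $Y=Y^0(J)$ of Herr, Tataru and Tzvetkov \cite[Section 2]{HTT}; see also \cite{HK24}. Let $J=[t_0,t_1]$ with $|J|\le1$. Let $q$ run over a partition of $\Z^d$ into cubes of side $M$, and let $P_q$ be the corresponding projections. We need the following standard properties:
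\begin{enumerate}[\upshape(a)]
\item $\sup_{t\in J}\|z(t)\|_2\lesssim\|z\|_Y$ and $\sum_q\|P_qz\|_Y^2\lesssim\|z\|_Y^2$;
\item $\|P_qz\|_{L_p(J)}\lesssim\ell(M)^{1/p}\|P_qz\|_Y$;
\item if $z$ is smooth and $i\partial_tz+\Delta z=G$, then
$$\|z\|_Y\lesssim\|z(t_0)\|_2+\sup_{\|h\|_Y\le1}\Big|\int_{J\times\T^d}G\,\overline h\Big|.$$
\end{enumerate}
Here (b) follows from Theorem \ref{ThmStr}, Galilean invariance and the embedding $Y^0\hookrightarrow U^p_\Delta L_2$.

\begin{proof}[Proof of Theorem \ref{ThmLog}]
\textsc{A priori bounds.} Let $\omega=\omega_b$ be given by \eqref{OmegaB}, and let $u$ be a smooth solution with $\|u_0\|_2\le M_0$ and $\|u_0\|_{H^\omega}\le B$. If $C'$ is large, then \eqref{ChoiceN} holds with $\ell(N)=C'(BT^{d/2})^{1/(b-60)}$. Since $K_0\le N$ and $B\le\omega(N)$, Theorem \ref{ThmMain} gives \eqref{IntroLog}.

In the rest of the proof, constants may depend on $B$ and $T$. By Lemmas \ref{LemTail} and \ref{LemS},
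\begin{equation}\label{LogTail}
\|u\|_{L_p([-T,T])}\lesssim1,\qquad\|P_{>M}u\|_{L_p([-T,T])}\lesssim\ell(M)^{1-b}.
\end{equation}

\textsc{Differences.} Let $u,v$ be two such solutions, and let $z=u-v$. Then $i\partial_tz+\Delta z=V_1z+V_2\overline z$, where $V_1,V_2$ are homogeneous polynomials of degree $p-2$ in $u,v,\overline u,\overline v$. Put $r=p/(p-2)$. Arguing as in \eqref{HighF}, we deduce from \eqref{LogTail} that
$$\|P_MV_i\|_{L_r([-T,T])}\lesssim\ell(M)^{1-b}.$$
Hence the series
$$D(J)=\sum_{i=1}^2\sum_{M\text{ dyadic}}\ell(M)\|P_MV_i\|_{L_r(J)}$$
has a uniformly small tail. Given $\eta>0$, we can therefore split $[0,T]$ into $O_\eta(1)$ intervals $J$ with $|J|\le1$ and $D(J)\le\eta$.

In the integrals of $P_MV_1\cdot z\overline h$ and $P_MV_2\cdot\overline z\,\overline h$, decompose $z$ and $h$ into frequency cubes of side $M$. Each cube interacts with $O(1)$ others. By H\"older's inequality and (a)--(c),
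$$\|z\|_Y\le C\|z(t_0)\|_2+CD(J)\|z\|_Y.$$
We fix a small $\eta$ and iterate over the intervals, in both time directions. This gives
\begin{equation}\label{Lip}
\sup_{|t|\le T}\|u(t)-v(t)\|_2\lesssim\|u(0)-v(0)\|_2.
\end{equation}

\textsc{Passage to the limit.} Let $\mathcal K\subset H^\omega$ be a compact set of data with $\|f\|_2\le M_0$. Choose $r_j\ge1$ such that
$$\sum_{|k|>r_j}\omega(|k|)^2|\widehat f(k)|^2\le2^{-j},\qquad f\in\mathcal K,$$
and put $\gamma(r)=1+\sum_{j\ge1}\min\{1,2^{-j}r/r_j\}$. This function is concave, nondecreasing and unbounded. So $\widetilde\omega=\omega\sqrt\gamma$ is a weight, and $\mathcal K$ is bounded in $H^{\widetilde\omega}$.

By Theorem \ref{ThmMain} for $\widetilde\omega$, the solutions with data $P_{\le L}f$, where $f\in\mathcal K$ and $L\ge1$, are uniformly bounded in $H^{\widetilde\omega}$ on $[-T,T]$. For every $R>0$,
$$\|g\|_{H^\omega}^2\le\omega(R)^2\|g\|_2^2+\gamma(R)^{-1}\|g\|_{H^{\widetilde\omega}}^2.$$
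Together with \eqref{Lip}, this shows that these solutions converge in $C([-T,T];H^\omega)$ as $L\to\infty$. It also shows that the limit depends continuously on $f\in\mathcal K$, and that it is the smooth solution when $f$ is smooth. Since $\mathcal K$ is arbitrary, the extension is continuous. It is unique because smooth data are dense.

By \eqref{LogTail}, the approximations are bounded in $L_p([-T,T])$, and hence they converge in $L_{p-1}([-T,T])$. Thus the limit belongs to $L_p([-T,T])$ and solves \eqref{NLS}. The bound \eqref{IntroLog} passes to the limit as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{B04} J. Bourgain, \emph{A remark on normal forms and the ``$I$-method'' for periodic NLS}, J. Anal. Math. 94 (2004), 125--157.

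\bibitem{CCT} M. Christ, J. Colliander, T. Tao, \emph{Instability of the periodic nonlinear Schr\"odinger equation}, arXiv:math/0311227.

\bibitem{CK} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{CKSTT02} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{CKSTT08} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Resonant decompositions and the $I$-method for the cubic nonlinear Schr\"odinger equation on $\R^2$}, Discrete Contin. Dyn. Syst. 21 (2008), 665--686.

\bibitem{CKO} J. Colliander, S. Kwon, T. Oh, \emph{A remark on normal forms and the ``upside-down'' $I$-method for periodic NLS: growth of higher Sobolev norms}, J. Anal. Math. 118 (2012), 55--82.

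\bibitem{DPST} D. De Silva, N. Pavlovi\'c, G. Staffilani, N. Tzirakis, \emph{Global well-posedness for a periodic nonlinear Schr\"odinger equation in 1D and 2D}, Discrete Contin. Dyn. Syst. 19 (2007), 37--65.

\bibitem{DFGGL} Y. Deng, C. Fan, S. Guo, Z. Guo, Y. Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

\bibitem{D12} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. 25 (2012), 429--463.

\bibitem{D26} B. Dodson, \emph{Global well-posedness for the mass-critical nonlinear Schr\"odinger equation on $\T$}, arXiv:2607.02257.

\bibitem{DT} O. Dom\'inguez, S. Tikhonov, \emph{Truncated smooth function spaces}, arXiv preprint (2022).

\bibitem{HK24} S. Herr, B. Kwak, \emph{Strichartz estimates and global well-posedness of the cubic NLS on $\T^2$}, Forum Math. Pi 12 (2024), e14.

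\bibitem{HK26} S. Herr, B. Kwak, \emph{Global well-posedness of the cubic nonlinear Schr\"odinger equation on $\T^2$}, arXiv:2411.18163.

\bibitem{HTT} S. Herr, D. Tataru, N. Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\T^3)$}, Duke Math. J. 159 (2011), 329--349.

\bibitem{LRS} J. Lebowitz, H. Rose, E. Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Stat. Phys. 50 (1988), 657--687.

\bibitem{LWX} Y. Li, Y. Wu, G. Xu, \emph{Global well-posedness for the mass-critical nonlinear Schr\"odinger equation on $\T$}, J. Differential Equations 250 (2011), 2715--2736.

\bibitem{SY} N. Skouloudis, J. Yu, \emph{Strichartz estimates and small-mass global well-posedness for the periodic quintic NLS in 1D}, arXiv:2606.00389.

\bibitem{XYZ} F. Xu, B. Yang, L. Zhang, \emph{Sharp Strichartz estimates and global well-posedness for the periodic quintic nonlinear Schr\"odinger equation}, arXiv:2612.46708.

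\end{thebibliography}

\end{document}
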